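\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\da}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\mathbf p}

\begin{document}

\title{Optimal detection of a relic background of non-relativistic dilatons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the weakest background of massive, non-relativistic dilatons that
any analysis of the antenna outputs can detect in a long time $T$. For a
spectrum $\Om\propto p^\da$ we find the limiting form of the optimal detection
probability, for both known and unknown mass. The threshold amplitude is
proportional to $(\La/T)^\al$, with an explicit coefficient, where $\La$ is the
logarithm of the number of trials divided by the false-alarm probability. For
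antennas at rest $\al=1-\da/2$, with $\da<1$. Any uniform motion changes this
to $\al=1-\da$ and confines the enhancement to $\da\le1/2$, but also extends it
to interferometers. The optimal test improves on the usual cross-correlation by
a factor that diverges as $\La^{1-\al}$.
\end{abstract}

\section{The signal of a massive background and the motion of the antennas}

This paper concerns the ultimate sensitivity of gravitational antennas to a
stochastic background of light scalar particles, such as the relic dilatons of
string cosmology.

The starting point is an effect found by Coccia, Gasperini and Ungarelli
\cite{CGU} and reviewed by Gasperini \cite{G}. If the spectrum behaves as
$\Om\propto p^\da$ at small momenta, with $0<\da<1$, the signal-to-noise ratio
(SNR) of two resonant spheres grows as $T^{1-\da/2}$ instead of $T^{1/2}$. The
same holds for the common mode of two interferometers \cite{BG}, but not for
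the differential mode \cite{GU}. The law was obtained for a known mass $m$ and
for antennas at rest, by cutting off a divergent weak-signal integral at
$p_{\rm min}=(2m/T)^{1/2}$.

Searches for ultralight dark matter have since developed likelihood methods and
estimates of the trials factor \cite{FRS,FKN}, treatments of the random field
amplitude \cite{Cen,Nak}, and filters adapted to the signal correlations and
linewidth \cite{Mor,DPU}. These works deal with a line of finite coherence
time. The line considered here has a power-law singularity, so it is unresolved
for every $T$ and exceeds the noise near its peak (a similar failure of the
weak-signal limit is known in pulsar timing \cite{Sie}). We are not aware of a
previous answer, in this case, to the question: {\em what is the smallest
amplitude that can be detected, whatever the method?}

We set Planck's constant and the speed of light to one, so that masses and
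momenta are frequencies, and $E=(p^2+m^2)^{1/2}$. As in \cite{CGU,G} the
background is Gaussian, isotropic and freely propagating. Its energy density
per logarithmic momentum interval, in critical units, is
\begin{equation}
\Om(p)=\Om_0\,(p/m)^\da\,W(p/m),\qquad 0<\da<1,
\label{spec}
\end{equation}
where $W\ge0$ is bounded, has compact support, and $W(x)=1+O(x)$. The mass lies
in a band $0<m_1\le m\le m_2$ of width $B=m_2-m_1$.

Consider $N$ antennas, in a frame moving with constant velocity $\mathbf v$
through the background. In this frame the mode $\p$ has momentum $\mathbf k$
and frequency $f(\p)=\gamma(E-\mathbf v\cdot\p)$, with
$\gamma=(1-v^2)^{-1/2}$. The data are the whitened outputs
$y(t)\in\mathbb R^N$, $0\le t\le T$. The noise is Gaussian, with the identity
as its covariance operator, and the background adds to this the covariance
\begin{equation}
K(t,t')=\frac{3H_0^2}{8\pi^3}\int d^3p\,\frac{\Om(p)}{p^3E^2}\,
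u(\p,t)\,u(\p,t')^\dagger\,e^{2\pi i f(\p)(t-t')}+{\rm c.c.}
\label{cov}
\end{equation}
The normalization is that of \cite{GU}. Up to the phase of the whitening
filter, $u_i=(2/S_i)^{1/2}F_i\,e^{-2\pi i\mathbf k\cdot\mathbf x_i}$, where
$S_i$ is the one-sided noise spectrum, $F_i$ the pattern function and
$\mathbf x_i$ the position of the $i$-th antenna. To allow for slow
modulations, such as those due to the Earth's rotation, we take
\begin{equation}
u(\p,t)=\sum_{g\in G}u_g(\p)\,e^{2\pi igt},\qquad
\bar u^2\equiv\sum_{g\in G}|u_g(0)|^2,
\label{resp}
\end{equation}
with $G$ a fixed finite set of frequencies, $|g|\le m_1/2$. A {\em static}
network has $G=\{0\}$. We assume that the $u_g$ are bounded and Lipschitz on
the support of $\Om$, and that $\bar u$ is bounded away from zero, uniformly in
$m$. For the geodesic coupling of the monopole mode of a sphere, for instance,
$F=3+O(v^2)$ at $p=0$ \cite{CGU}.

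{\em What line do the antennas see?} The softest modes accumulate at the
frequency $f_0=\gamma m$. We show in Sect.~3.1 that, with $\nu=f-f_0$, the
singular part of the line is $\Om_0\,b\,\bar u^2\sigma(\nu)$, where
\begin{equation}
\begin{array}{lllll}
v=0: & \al=1-\dfrac\da2, & s=1, & \sigma=\nu^{-\al}\,1_{\nu>0}, &
b=\dfrac{3H_0^2}{4\pi^2m^2}\Big(\dfrac2m\Big)^{\da/2},\\[3mm]
v\ne0: & \al=1-\da, & s=2, & \sigma=|\nu|^{-\al}, &
b=\dfrac{3H_0^2}{4\pi^2m^2}\,\dfrac{(\gamma vm)^{-\da}}{1-\da}.
\end{array}
\label{table}
\end{equation}
Here $s$ counts the sides of the singularity. The two cases differ because
$\nu\simeq p^2/2m-\mathbf v\cdot\p$ is quadratic in $p$ at rest, and linear in
motion. (The linear term is also what sets the linewidth of a cold dark-matter
stream \cite{FKN}.) We measure the strength of the signal by the dimensionless
number
\begin{equation}
a=b\,\bar u^2\,\Om_0\,T^\al .
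\label{a}
\end{equation}

\section{The best possible sensitivity, for known and unknown mass}

A {\em test} is any rule, possibly randomized, that decides from $y$ whether
the background is present. We require its false-alarm probability to be at most
$\ep$, and denote its detection probability by $\Pi$. For a known mass, $\Pi_*$
is the supremum of $\Pi$ over all tests. For an unknown mass, $\Pi_*$ is the
supremum of $\inf_m\Pi$, where $m$ runs over the band and $\Om_0$ is adjusted
so that $a$ is the same for every $m$. We set
\begin{equation}
\La=\ln(1/\ep)\quad\mbox{(known mass)},\qquad
\La=\ln(BT/\ep)\quad\mbox{(unknown mass)}.
\end{equation}

For $\al>1/2$, let $J$ be the positive operator on $L^2[0,1]$ with kernel
$\hat\sigma(x-x')$, where
$\hat\sigma(x)=\int\sigma(\nu)e^{2\pi i\nu x}d\nu$. The phase of $\hat\sigma$
depends only on the sign of $x$, and $|\hat\sigma(x)|=\chi\,|2\pi x|^{\al-1}$,
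with $\chi=\Gamma(1-\al)$ for $s=1$ and $\chi=2\Gamma(1-\al)\sin(\pi\al/2)$ for
$s=2$. Calling $\kappa_j$ the eigenvalues of $J$, we define
\begin{equation}
r^2=\sum_j\kappa_j^2=\frac{\chi^2(2\pi)^{2\al-2}}{\al(2\al-1)},\qquad
c=\frac{s\pi}{|\sin(\pi/\al)|},\qquad
Z=\sum_j\kappa_j(\zeta_j-1),
\label{const}
\end{equation}
where the $\zeta_j$ are independent exponential variables of unit mean. The
variable $Z$ has a continuous, non-Gaussian law of Rosenblatt type \cite{Taq},
with variance $r^2$. The condition $\al>1/2$ is the counterpart of the Hurst
index $H>3/4$ for fractional Brownian motion in white noise \cite{Che}. Our
results, all for $T\to\infty$ at fixed $v$, are the following.

\medskip
1) {\em The optimal detection probability.} Let $\al>1/2$, that is, $\da<1$ at
rest or $\da<1/2$ in motion. Let $\ep\to0$, with $\ln(1/\ep)=O(\ln T)$. Then,
uniformly in $a>0$,
\begin{equation}
\boxed{\;\Pi_*={\rm Prob}\left(Z>\frac{\La-c\,a^{1/\al}}{a}\right)+o(1).\;}
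\label{main}
\end{equation}
The smallest amplitude detectable with a fixed probability $0<\Pi<1$ is
therefore
\begin{equation}
\Om_0^{\rm min}=\frac1{b\,\bar u^2}\left(\frac{\La}{c\,T}\right)^{\al}
\left[1+O(\La^{\al-1})\right].
\label{thr}
\end{equation}
For an unknown mass, the limit (\ref{main}) is attained at this threshold by a
single test, which uses only the set $G$ and compact ranges for $f_0$ and
$\al$. Once the mass must be searched for, ignorance of the slope, of the
velocity and of the response thus costs nothing more. For example, two spheres
at rest with equal noise $S$ have $\bar u^2=36/S$, and
\begin{equation}
\Om_0^{\rm min}\simeq\frac{\pi^2m^3S}{54H_0^2}
\left[\frac{2\La}{\pi mT}\Big|\sin\frac{2\pi}{2-\da}\Big|\right]^{1-\da/2}.
\end{equation}

2) {\em The coefficient of the SNR.} For $\al>1/2$ the largest SNR of a
quadratic statistic, normalized as usual to its variance in pure noise, is
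$R=ra[1+o(1)]$. For a static pair at rest, the optimal cross-correlation has an
SNR larger than the cut-off estimate of \cite{CGU,G} by the limiting factor
\begin{equation}
\Gamma(\da/2)\,(2\pi)^{-\da/2}\,(1-\da/2)^{-1/2}.
\label{factor}
\end{equation}
This is about $2.6$ for $\da=1/2$ and $18$ for $\da=1/10$. The cut-off discards
the modes below $p_{\rm min}$, which do contribute to the signal.

\medskip
3) {\em The effect of motion.} For $v\neq0$ the law $T^{1-\da/2}$ never holds
asymptotically. It is replaced by $T^{1-\da}$ for $\da<1/2$, while
\begin{equation}
R=O\big(\Om_0\sqrt{T\ln T}\big)\quad(\da=1/2),\qquad
R=O\big(\Om_0\sqrt T\big)\quad(1/2<\da<1).
\label{lost}
\end{equation}
Every test obeys $\Pi\le\ep+R/2$, so no analysis can restore the enhancement.
The Doppler term dominates $\nu$ for $p\ll mv$, that is, for $T\gg1/(mv^2)$.
With $v=10^{-3}$ and the values $m=3$~kHz, $T=10^7$~s of \cite{CGU}, one has
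$mv^2T=3\times10^4$.

Motion also brings a gain. The direct coupling to a scalar charge $q$, for a
response tensor $D^{ab}$, has the pattern $F=qD^{ab}k_ak_b/f^2$ \cite{GU}. At
$p=0$ this equals $qD^{ab}v_av_b$, which is generically non-zero even if
$D^{ab}$ is traceless (velocity-dependent responses are familiar from
dark-matter searches \cite{Nak}). For $\da<1/2$, Eq.~(\ref{thr}) then applies
to the differential mode of interferometers as well, although with the small
coefficient $\bar u^2\propto q^2v^4$.

\medskip
4) {\em The filter of maximal SNR is not optimal.} Take a known mass, under the
hypotheses of result 1. The statistic $\langle y,Ky\rangle$, which weights the
data with the expected correlations (as is done, for example, in \cite{Mor}),
has $\Pi=O[(1+a)^2/\La^2]$. So does the cross-correlation of maximal SNR for a
static pair. Both need $a$ at least of order $\La$, whereas the optimal test
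needs only $a\simeq(\La/c)^\al$.

\medskip
5) {\em The significance does not grow anomalously.} Every test obeys
$\Pi\ln(1/\ep)\le\ln2+O(\Om_0T)$. At fixed $\Om_0$ and $\Pi$, the equivalent
number of standard deviations, $n\simeq[2\ln(1/\ep)]^{1/2}$, thus grows at most
as $T^{1/2}$. The exponent $\al$ governs the threshold amplitude, and the SNR
of \cite{CGU,G} cannot be read as a number of standard deviations.

\section{Derivation of the results}

We first reduce $K$ to two copies of $aJ$, and then bound $\Pi_*$ from both
sides. The pairing of a scan with a truncated second-moment bound is a standard
strategy in minimax testing \cite{IS,ABL}. Below, $\|\cdot\|_2$ is the
Hilbert--Schmidt norm of an operator, and all estimates are uniform in $m$. We
shall use the bound
\begin{equation}
\int_0^1(1-x)^n\,x^{-\beta}e^{2\pi i\Delta x}\,dx=O(|\Delta|^{\beta-1}),
\qquad 0<\beta<1,\quad n=0,1,
\label{osc}
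\end{equation}
which follows by splitting the integral at $x=1/|\Delta|$ and integrating the
second piece by parts.

\subsection{The shape of the line}

Let $w(\p)$ be a matrix element of $u_g(\p)u_{g'}(\p)^\dagger$. Its
contribution to (\ref{cov}) is a pure phase times the Fourier transform of
\[
P_w(\nu)=\frac{3H_0^2}{8\pi^3}\int d^3p\,\frac{\Om(p)\,w(\p)}{p^3E^2}\,
\da_{\rm D}\big(f(\p)-f_0-\nu\big),
\]
where $\da_{\rm D}$ is the Dirac function. By our assumptions $P_w$ has compact
support, and $\Om w/E^2=\Om_0m^{-2-\da}p^\da[w(0)+O(p)]$.

For $v=0$ we integrate over $p$, setting $p^2=2m\nu+\nu^2$, and find for
$\nu>0$
\[
P_w=\frac{3H_0^2\Om_0}{2\pi^2m^{2+\da}}\,E\,p^{\da-2}[w(0)+O(p)]
=\Om_0\big[b\,w(0)\,\nu^{\da/2-1}+O(\nu^{(\da-1)/2})\big].
\]

For $v\ne0$ we integrate instead over the direction of $\p$:
\[
P_w=\frac{3H_0^2\Om_0}{4\pi^2\gamma v\,m^{2+\da}}
\int_{I(\nu)}dp\;p^{\da-2}[w(0)+O(p)],
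\]
where $I(\nu)$ is the part of the support of $\Om$ in which
$|\nu/\gamma-(E-m)|\le vp$. Since $E-m\le p$, we have $p\ge|\nu|/2\gamma$ on
$I(\nu)$, and $P_w$ is bounded away from $\nu=0$. On $[0,mv]$ the functions
$E-m\pm vp$ are monotonic. For small $\nu$ the inequality defining $I(\nu)$
therefore selects there an interval $[p_-,mv]$, with
$p_-=(|\nu|/\gamma v)[1+O(\nu)]$. The momenta $p>mv$ and the $O(p)$ term give
bounded contributions, so that
\[
P_w=\Om_0\big[b\,w(0)\,|\nu|^{\da-1}+O(1)\big].
\]

In both cases $P_w/\Om_0$ equals $b\,w(0)\sigma(\nu)$, restricted to a fixed
interval around $\nu=0$, plus a square-integrable remainder $\rho$. This proves
(\ref{table}). By Plancherel's theorem,
\begin{equation}
\int_0^T\!\!\int_0^T|\hat\rho(t-t')|^2\,dt\,dt'\le T\int|\rho|^2d\nu=O(T).
\label{planch}
\end{equation}
By (\ref{osc}), the Fourier transform of the restricted $\sigma$ is bounded and
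decays as $|t-t'|^{\al-1}$. Hence
\begin{equation}
\|K\|_2^2=O\Big(\Om_0^2\,T\Big[1+\int_1^T\tau^{2\al-2}d\tau\Big]\Big).
\label{HS}
\end{equation}

\subsection{The eigenvalues of the signal}

Assume now $\al>1/2$, and put $\eta=T^{1/2-\al}$. The tail of $\sigma$ is
square-integrable and can be absorbed in $\rho$. We rescale $t=Tx$, and use
$T\hat\sigma(Tx)=T^\al\hat\sigma(x)$ together with (\ref{planch}). This gives
\begin{equation}
\|K-K^0\|_2=O(a\eta),\qquad K^0=a\,\big(UJU^\dagger+{\rm c.c.}\big),
\label{K0}
\end{equation}
where $U$ is multiplication by the vector $\sum_ge_g\,e^{2\pi i(f_0+g)Tx}$,
with $e_g=u_g(0)/\bar u$ and $\sum_g|e_g|^2=1$.

Let $M_\Delta$ be multiplication by $e^{2\pi i\Delta x}$, and let each of
$J_1,J_2$ be either $J$ or its complex conjugate $\bar J$. The product
$J_1(x',x)J_2(x,x')$ is a constant times $|x-x'|^{2\al-2}$ on each side of the
diagonal. By (\ref{osc}), therefore,
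\begin{equation}
\big\|J_1^{1/2}M_\Delta J_2^{1/2}\big\|_2^2
=\Tr\big(J_1M_\Delta J_2M_\Delta^\dagger\big)=O(|\Delta|^{1-2\al}).
\label{orth}
\end{equation}

Write $K^0=aVV^\dagger$, with $V=(UJ^{1/2},\ \bar U\bar J^{1/2})$. Its non-zero
eigenvalues are those of $aV^\dagger V$. Now $U^\dagger U-1$ is a finite sum of
operators $M_\Delta$ with $\Delta=(g'-g)T\ne0$, and $U^\dagger\bar U$ is such a
sum with $|\Delta|=(2f_0+g+g')T\ge m_1T$. It follows from (\ref{orth}) that
$\|V^\dagger V-J\oplus\bar J\|_2=O(\eta)$.

By the Hoffman--Wielandt inequality \cite{BE}, the $\ell^2$ distance between
the decreasing eigenvalue sequences of two positive operators is at most the
Hilbert--Schmidt norm of their difference. The eigenvalues $\lambda_j$ of $K$
thus satisfy
\begin{equation}
\big\|(\lambda_1,\lambda_2,\lambda_3,\lambda_4,\dots)
-a(\kappa_1,\kappa_1,\kappa_2,\kappa_2,\dots)\big\|_{\ell^2}=O(a\eta).
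\label{eig}
\end{equation}

The same argument controls the overlap of two masses with equal $a$. Suppose
that $\Delta f=|f_0-f_0'|$ is smaller than $m_1$ and than half the minimal
spacing of $G$. Every $M_\Delta$ in $V^\dagger V'$ then has
$|\Delta|\ge T\Delta f$. Since $\Tr K^0K'^0=a^2\|V^\dagger V'\|_2^2$, we obtain
\begin{equation}
\Tr KK'=O\big(a^2[(T\Delta f)^{1-2\al}+\eta]\big).
\label{overlap}
\end{equation}

\subsection{The likelihood ratio}

For any positive Hilbert--Schmidt operator $K$, let $P_K$ be the Gaussian law
of covariance $1+K$. It has a density $L$ with respect to $P_0$ \cite{Bog}. In
the eigenbasis of $K$,
\begin{equation}
\ln L=\frac12\sum_j\left[\frac{\lambda_j\,y_j^2}{1+\lambda_j}
-\ln(1+\lambda_j)\right].
\label{LR}
\end{equation}
Under $P_K$ we have $y_j^2=(1+\lambda_j)\xi_j^2$, with independent standard
normal $\xi_j$, and so
\begin{equation}
\ln L=D+\frac12\sum_j\lambda_j(\xi_j^2-1),\qquad
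D=\frac12\sum_j\varphi(\lambda_j),\qquad \varphi(\lambda)=\lambda-\ln(1+\lambda).
\label{LRlaw}
\end{equation}
The mean $D$ is the relative entropy of $P_K$ with respect to $P_0$. To
evaluate it we shall prove that, for $a\to\infty$,
\begin{equation}
\sum_j\varphi(a\kappa_j)=c\,a^{1/\al}+o(a).
\label{weyl}
\end{equation}

We use the convexity argument of Berezin and Lieb \cite{Ber}. Let $\psi_j$ be
an orthonormal eigenbasis of $J$, extended by zero outside $[0,1]$, and let
$\pi_j(\nu)$ be the squared modulus of the Fourier transform of $\psi_j$.
Parseval's identity gives $\int\pi_j\,d\nu=1$ and $\sum_j\pi_j(\nu)=1$.
Moreover,
\[
\kappa_j=\int\sigma\,\pi_j\,d\nu,\qquad
\sum_j\kappa_j\pi_j(\nu)=\tilde\sigma(\nu)
\equiv\int\sigma(\nu-\nu')\,\frac{\sin^2\pi\nu'}{(\pi\nu')^2}\,d\nu' .
\]
Since $\varphi$ is convex, Jensen's inequality applied to each of these
averages yields
\begin{equation}
\int\varphi(a\tilde\sigma)\,d\nu\le\sum_j\varphi(a\kappa_j)
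\le\int\varphi(a\sigma)\,d\nu .
\label{BL}
\end{equation}
An integration by parts evaluates the upper bound:
\[
\int\varphi(a\sigma)\,d\nu
=s\,a^{1/\al}\int_0^\infty\frac{\lambda^{1-1/\al}}{1+\lambda}\,d\lambda
=c\,a^{1/\al}.
\]
It remains to estimate the gap in (\ref{BL}). The function
$\nu\mapsto\sigma(\nu-\nu')-\sigma(\nu)$ has zero integral, and by scaling its
$L^1$ norm is a finite constant times $|\nu'|^{1-\al}$. This power is
integrable against $\sin^2\pi\nu'/(\pi\nu')^2$, so $\tilde\sigma-\sigma$ is
integrable and has zero integral. The linear part of $\varphi$ then cancels in
the gap, which is at most $\int\ln(1+a|\tilde\sigma-\sigma|)\,d\nu$. By
dominated convergence this is $o(a)$, and (\ref{weyl}) follows.

Now let $a\to\infty$, and let $K$ be any operator for which the left side of
(\ref{eig}) is $o(1)$. We may replace its eigenvalues in (\ref{LRlaw}) by the
doubled sequence $a\kappa_j$. This changes the random term by $o(1)$ in mean
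square. It changes $D$ by $o(a)$, because
$|\varphi(\lambda)-\varphi(\lambda')|\le|\lambda^2-\lambda'^2|/2$. Each
$(\xi_{2j-1}^2+\xi_{2j}^2)/2$ is exponential with unit mean, and hence
\begin{equation}
\frac{\ln L-c\,a^{1/\al}}{a}\longrightarrow Z
\qquad\mbox{in distribution under }P_K .
\label{limit}
\end{equation}

\subsection{Two bounds valid for every test}

The following inequalities hold for any $T$ and any line shape. We derive them
for finitely many modes. They pass to the limit by martingale convergence of
the likelihood ratios and by Fatou's lemma.

First, the two relative entropies between $P_K$ and $P_{K'}$ add up to
\[
\tfrac12\Tr\big[(1+K)^{-1}(K-K')(1+K')^{-1}(K-K')\big]\le\tfrac12\|K-K'\|_2^2 .
\]
Pinsker's inequality bounds the total variation distance by the square root of
half the smaller entropy. Every test therefore satisfies
\begin{equation}
|\Pi(K)-\Pi(K')|\le\|K-K'\|_2/\sqrt8 .
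\label{TV}
\end{equation}

Second, consider $M$ signals $K_j$, with likelihood ratios $L_j$, such that
$\Tr K_iK_j\le1/2$ for $i\ne j$. Each $L_j$ is the average of
$\exp(\langle h,y\rangle-|h|^2/2)$ over a Gaussian signal $h$ of covariance
$K_j$. For two independent signals $h,h'$ we get, for $i\neq j$,
\[
\mathbb E_0L_iL_j=\mathbb E\,e^{\langle h,h'\rangle}
=\det\big(1-K_i^{1/2}K_jK_i^{1/2}\big)^{-1/2}
\le(1-\Tr K_iK_j)^{-1/2}\le\sqrt2 .
\]
Given $\ell>0$, let $\tilde L=M^{-1}\sum_jL_j\,1[L_j\le e^{-\ell}M/\ep]$. Since
$\mathbb E_0L_j=1$, we have $\mathbb E_0\tilde L^2\le e^{-\ell}/\ep+\sqrt2$. In
the average of the $\Pi(K_j)$, the truncated part is the expectation under
$P_0$ of $\tilde L$ times the probability of an alarm given $y$. By the
Cauchy--Schwarz inequality it is at most $(\ep\,\mathbb E_0\tilde L^2)^{1/2}$.
Thus every test satisfies
\begin{equation}
\min_j\Pi(K_j)\le\max_jP_{K_j}\Big(\ln L_j>\ln\frac M\ep-\ell\Big)
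+\big(e^{-\ell}+\sqrt2\,\ep\big)^{1/2}.
\label{conv}
\end{equation}

\subsection{The optimal test}

We can now prove result 1. Fix a real $z$, and define $a$ by
$(\La-c\,a^{1/\al})/a=z$. The left side decreases from $+\infty$ to $-\infty$
as $a$ grows, so the solution is unique, and
\begin{equation}
a=(\La/c)^\al\big[1+O(\La^{\al-1})\big].
\label{az}
\end{equation}
In particular $a\to\infty$, $a=o(\ln T)$ and $a\eta\to0$, so that (\ref{limit})
applies. For an unknown mass $\La\ge\ln(BT)$, and then also $\ln\ln T=o(a)$.

{\em No test does better than (\ref{main}).} For a known mass take $M=1$. For
an unknown mass, choose a fixed sub-band narrow enough for (\ref{overlap}) to
hold, and fill it with masses spaced by $T\Delta f=(\ln T)^{3/(2\al-1)}$. Then
$\Tr K_iK_j\to0$ for $i\ne j$, and $\ln M=\ln(BT)+O(\ln\ln T)$. In both cases
$\ln(M/\ep)=\La+o(a)$. Eq.~(\ref{conv}) with $\ell=\sqrt a$, combined with
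(\ref{limit}), gives $\limsup\Pi_*\le{\rm Prob}(Z>z)$.

{\em One test does as well.} Given a bank of $M$ templates, claim a detection
when
\begin{equation}
\max_jL_j\ge M/\ep .
\label{test}
\end{equation}
By Markov's inequality and $\mathbb E_0L_j=1$, the false-alarm probability is
at most $\ep$. For a known mass the only template is $K$ itself.

For an unknown mass the templates are the operators $K^0$ of (\ref{K0}), with
both values of $s$, on a grid of mesh $(\ln T)^{-2}$ in the parameters
$(f_0T,\al,a,e_g)$. Here $f_0$ runs over a compact interval, $\al$ over a
compact subinterval of $(1/2,1)$, $a$ over $[0,\ln T]$, and $(e_g)$ over the
unit sphere. This gives again $\ln M=\ln(BT)+O(\ln\ln T)$.

The kernel of $K^0$ has derivatives with respect to all these parameters that
are bounded by $O(\ln T)\,|x-x'|^{\al-1}(1+|\ln|x-x'||)$, which is
square-integrable. Some template $K_j$ therefore satisfies
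$\|K_j-K\|_2=O(1/\ln T)+O(a\eta)=o(1)$. By the Hoffman--Wielandt inequality,
(\ref{limit}) holds for $K_j$, with the true values of $a$ and $\al$. Using
(\ref{TV}) we find, uniformly in $m$,
\[
\Pi(K)\ge P_{K_j}\big(\ln L_j\ge\La+o(a)\big)-o(1)
\longrightarrow{\rm Prob}(Z>z).
\]

This proves (\ref{main}) at each fixed $z$. To obtain uniformity, note that
$\Pi_*$ is non-decreasing in $a$. Indeed, replacing $y$ by
$\beta^{1/2}y+(1-\beta)^{1/2}y'$, where $y'$ is simulated white noise and
$0<\beta<1$, leaves $P_0$ unchanged and turns $K$ into $\beta K$. Monotonic
functions that converge pointwise to a continuous limit, running from $0$ to
$1$, converge uniformly. Finally, a fixed $0<\Pi<1$ corresponds to a bounded
$z$, and (\ref{thr}) follows from (\ref{az}) and (\ref{a}).

\subsection{The signal-to-noise ratio and the usual filters}

The signal shifts the mean of a quadratic statistic $\langle y,Qy\rangle$ by
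$\Tr QK$, and the variance in pure noise is $2\Tr Q^2$. The SNR is thus maximal
for $Q\propto K$, where it equals $R=\|K\|_2/\sqrt2$. Eq.~(\ref{eig}) gives
$R=ra[1+o(1)]$, Eq.~(\ref{HS}) gives (\ref{lost}), and Eq.~(\ref{TV}) with
$K'=0$ gives $\Pi\le\ep+R/2$. This proves result 3 and the first part of
result 2.

For the cross-correlation of a static pair, $Q$ is restricted to the
off-diagonal blocks, and the maximal SNR is $\|K_{12}\|_2$. Let $e_1,e_2\ne0$
be the two components of $u(0)/\bar u$. By (\ref{K0}) and (\ref{orth}),
$\|K_{12}\|_2^2=2|e_1e_2|^2r^2a^2[1+o(1)]$. The estimate of \cite{CGU} is
instead
\[
2T\,|e_1e_2|^2\,(b\bar u^2\Om_0)^2\int_{1/T}^\infty\nu^{-2\al}d\nu
=\frac{2|e_1e_2|^2a^2}{2\al-1}.
\]
The ratio of the two SNRs tends to $r(2\al-1)^{1/2}$, which is (\ref{factor}).

For result 4, normalize either filter by $\|Q\|_2=1$, and put
$Y=\langle y,Qy\rangle-\Tr Q$. The largest eigenvalue $\mu_1$ of $Q$ is bounded
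away from zero. For $Q\propto K$ this follows from (\ref{eig}). For the
cross-correlation, $\mu_1$ is proportional to the operator norm of $K_{12}$
divided by $\|K_{12}\|_2$. The diagonal matrix element of $K_{12}$ on
$e^{2\pi if_0Tx}$ has modulus $a[|e_1e_2|\tilde\sigma(0)+o(1)]$, which gives
the bound.

In pure noise $Y=\sum_j\mu_j(\xi_j^2-1)$. The terms with $j\ge2$ have total
variance at most $2$, so their sum exceeds $-2$ with probability at least
$1/2$. Hence, for $Y_0\ge0$ and some constant $C$,
\[
P_0(Y>Y_0)\ge\tfrac12\,{\rm Prob}\big[\mu_1(\xi_1^2-1)>Y_0+2\big]
\ge e^{-C(1+Y_0)} .
\]
A false-alarm probability $\ep$ then requires a threshold $Y_0\ge\La/C-1$. With
the signal present, $Y$ has mean at most $\|K\|_2=O(a)$, and variance at most
$2(1+\lambda_1)^2=O[(1+a)^2]$. Chebyshev's inequality gives
$\Pi=O[(1+a)^2/\La^2]$.

For result 5, recall that relative entropy cannot increase when the data are
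replaced by the outcome of a test. Therefore
$\Pi\ln(1/\ep)-\ln2\le D\le\frac12\Tr K$, and $\Tr K=O(\Om_0T)$ by (\ref{cov}).

\section{Conclusion}

The enhanced sensitivity to a flat spectrum of non-relativistic dilatons is a
real effect, and Eqs.~(\ref{main}) and (\ref{thr}) give its exact asymptotic
size. The exponent found in \cite{CGU,G} is the best possible for antennas at
rest. Moving antennas have instead the exponent $1-\da$, and gain a power of
$T$ only for $\da<1/2$. At fixed $\ln(1/\ep)/\ln T$, or for slower growth of
$\ln(1/\ep)$, an unknown mass raises the threshold by the factor
$[\ln(BT/\ep)/\ln(1/\ep)]^\al$. The test (\ref{test}) reaches this limit with
no knowledge of the slope or of the velocity.

These conclusions have three limitations. They are asymptotic, and the relative
correction $\La^{\al-1}$ decreases slowly, so that a real search should
evaluate (\ref{LR}) at finite $T$. They assume Gaussian noise of known
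spectrum, and concern the analysis of given antenna outputs rather than the
choice of a quantum readout. Finally, like the original estimate, they require
the freely propagating spectrum (\ref{spec}) to hold at the momenta actually
probed, $p\sim(m/T)^{1/2}$ at rest and $p\sim1/(vT)$ in motion. We have not
treated the capture of the dilatons by the Galaxy, which is expected to round
off the singularity. The bounds (\ref{TV}) and (\ref{conv}) and the test
(\ref{test}) remain valid in that case, with the appropriate covariance.

\end{document}
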